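# A short proof that a locally constant magnetic field creates resonances near the Landau levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Kachmar proved that a compactly supported planar magnetic field which is constant on a disc has semiclassical resonances exponentially close to each Landau level. Their proof rests on the Tang–Zworski theorem and on an extension of it to energies tending to zero. We give an elementary proof that uses neither. A quasimode makes the trace of a finite matrix large. This trace is a difference of two logarithmic derivatives, and it can be large only if there is a resonance nearby. The proof also gives a sharper estimate.

## 1. Introduction

### Setting

We use the setting of [EK]. Let $B=\{|x|<R_0\}\subset\mathbb R^2$. Let $\mathbf A\in H^1_{\rm loc}\cap L^\infty_{\rm loc}$ be a real vector field equal to $\alpha(-x_2,x_1)/|x|^2$ outside $B$. The operator
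$$P=P(h)=(-ih\nabla-\mathbf A)^2$$
is self-adjoint with domain $H^2(\mathbb R^2)$.

Resonances are defined by complex scaling. Fix $\theta\in(0,\pi/2)$ and $R_1>R_0$. Take a smooth function $f$ with $f(r)=r$ for $r\le R_1$ and $f(r)=e^{i\theta}r$ for large $r$, such that $ff'\ne0$ and $0\le\arg f\le\theta$ for $r>0$. The scaled operator $P_\theta$ has domain $H^2(\mathbb R^2)$ and equals $P$ for $r<R_1$. For $r>R_0$ it is obtained by substituting $f(r)$ for $r$ in polar coordinates $(r,\varphi)$:
$$P_\theta=h^2\Big(-\frac1{ff'}\,\partial_r\,\frac f{f'}\,\partial_r+\frac{(-i\partial_\varphi-\alpha/h)^2}{f^2}\Big).\tag{1}$$
A *resonance* is a nonzero point $z$ of the spectrum of $P_\theta$ with $-2\theta<\arg z\le0$. We use nothing about complex scaling beyond this definition.

### Results

**Theorem 1.** *Suppose that $\operatorname{curl}\mathbf A=1$ on a disc of radius $r_0$. For every integer $n\ge0$ there are $C_n,h_n>0$ such that, for $0<h<h_n$, the operator $P(h)$ has a resonance $z$ with*
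$$\operatorname{Im}z<0,\qquad |z-(2n+1)h|\le C_n\,h^{-n-3}e^{-r_0^2/4h}.$$

In particular, for each $c\in(0,1/4)$ and all small $h$,
$$|\operatorname{Re}z-(2n+1)h|\le h^{-2}e^{-cr_0^2/2h},\qquad -h^{-3}e^{-cr_0^2/h}\le\operatorname{Im}z<0 .$$
This is the main theorem of Exner and Kachmar [EK, Theorem 1.1]. Theorem 1 doubles their exponent for the real part, and it reaches $c=1/4$ up to a power of $h$.

We deduce Theorem 1 from the following criterion.

**Theorem 2.** *Given $\mathbf A$ and $c_0>0$, there are $C,h_0>0$ with the following property. Let $0<h<h_0$, $c_0h^2\le E\le1$ and $0<\varepsilon\le h^5$. Suppose that $u\in H^2(\mathbb R^2)$ satisfies*
$$\operatorname{supp}u\subset B,\qquad\|u\|=1,\qquad\|(P-E)u\|\le\varepsilon .$$
*Then $P$ has a resonance $z$ with $\operatorname{Im}z<0$ and $|z-E|\le Ch^{-2}\varepsilon\log(1/\varepsilon)$.*

### Previous work

A quasimode for Theorem 1 is easy to write down. The difficulty is to pass from it to a resonance. The standard method is due to Tang and Zworski [TZ], following Stefanov and Vodev [SV]. Stefanov [St1, St2] refined it to count multiplicities and to give an error linear in $\varepsilon$, for energies bounded away from zero. See [DZ, Chapter 7] for a textbook account, and [G, TT] for later versions.

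The proof in [EK] follows this method and has four layers:

1. The black box axioms and the Fredholm theory of $P_\theta$.
2. An exponential bound for the continued resolvent outside small discs around the resonances [TZ, Lemma 1]. This needs a count of resonances and a minimum modulus estimate for a determinant.
3. The semiclassical maximum principle [TZ, Lemma 2].
4. A reworking of these tools for energies tending to the threshold $0$, as $(2n+1)h$ does [EK, Appendices A and B]. Energies of order $h^2$ need a separate argument and an extra hypothesis on the field [EK, Appendix C].

### What is new

The proof below uses none of these four layers. It never estimates the resolvent of $P_\theta$, and it treats all energies in $[c_0h^2,1]$ at once. Apart from basic functional and complex analysis, it needs only the Weyl bound for the Laplacian on a disc and three classical formulas for Hankel functions.

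The idea is easiest to see for an $N\times N$ matrix $L$ with $\operatorname{Im}L\le0$. Suppose $\|(L-E)u\|\le\varepsilon$ for a unit vector $u$. Put $z_0=E+i\varepsilon$ and $G=(L-z_0)^{-1}$. Then $\operatorname{Im}G\ge\varepsilon G^*G$ and $\|G\|\ge1/(2\varepsilon)$, so
$$\frac1{4\varepsilon}\le\operatorname{Im}\operatorname{tr}G\le\frac N{\operatorname{dist}(z_0,\operatorname{spec}L)} .$$
Thus $L$ has an eigenvalue within $4N\varepsilon$ of $z_0$. Sharp bounds of this kind, for contractions, are due to Davies and Simon [DS].

In scattering theory $L$ depends on $z$ through the radiation condition. Our observation is that $\operatorname{tr}G$ is then the difference of the logarithmic derivatives at $z_0$ of $\det(L(z)-z_0)$ and $\det(L(z)-z)$. The first determinant has no zeros above $z_0$, and this bounds its contribution from above. So the second must vanish near $z_0$. Lemma 4 makes this precise.

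The other devices are borrowed, and we prove what we need of each. Lemma 3 is a form of E. Landau's lemma from the theory of the zeta function [Ti, §3.9]. Perturbations of rank $O(h^{-2})$ and their determinants appear in [Sj, TZ]. Truncation by the Dirichlet-to-Neumann map is classical, and it is combined with the Tang–Zworski method in [GMS]. The quasimode and the use of unique continuation are as in [EK].

Inner products are linear in the first argument.

## 2. The trace argument

**Lemma 3.** *Let $F$ be holomorphic near the disc $|z-z_0|\le\delta$, with $|F|\le e^M|F(z_0)|$ on the disc. If $F$ has no zeros in the half of the disc where $\operatorname{Im}z\ge\operatorname{Im}z_0$, then*
$$\operatorname{Im}\frac{F'}{F}(z_0)\le \frac{2M}{\delta}.$$

*Proof.* We may take $z_0=0$ and $\delta=1$. Write $F=bF_1$, where $b(z)=\prod_j(z-a_j)/(1-\bar a_jz)$ and the $a_j$ are the zeros of $F$ in the open disc. Since $\operatorname{Im}a_j<0$,
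$$\operatorname{Im}\frac{b'}{b}(0)=\sum_j(|a_j|^{-2}-1)\operatorname{Im}a_j\le0 .$$
Since $|b|=1$ on the circle, $|F_1|\le e^M|F(0)|\le e^M|F_1(0)|$ in the disc. So $M-\log|F_1/F_1(0)|$ is a nonnegative harmonic function with value $M$ at $0$. Its gradient at $0$ has length $|F_1'(0)/F_1(0)|$, which is at most $2M$ by Harnack's inequality. ∎

In the next lemma, $S(z)$ plays the role of $(L(z)-z+\mu)^{-1}$.

**Lemma 4.** *Let $V$ be a Hilbert space of dimension $N$, let $E\in\mathbb R$, and let $\mu,\varepsilon>0$. Put*
$$z_0=E+i\varepsilon,\qquad M=N\log\big[(2+\mu)(1+\mu/\varepsilon)\big],\qquad\delta=17M\varepsilon ,$$
*and assume $\delta\le1$. Let $S(z):V\to V$ be holomorphic near $D=\{|z-z_0|\le\delta\}$. Suppose that:*

*(a) $\|S(z)\|\le1$ for $z\in D$;*

*(b) $\operatorname{Im}\langle S(z)\xi,\xi\rangle\ge\operatorname{Im}z\,\|S(z)\xi\|^2$ for $\xi\in V$ and $z\in D$ with $\operatorname{Im}z\ge0$;*

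*(c) $S(z_0)(\mu u+\eta_0)=u$ for some $u,\eta_0\in V$ with $\|u\|=1$ and $\|\eta_0\|\le2\varepsilon$.*

*Then $d(z)=\det(I-\mu S(z))$ has a zero in $D$.*

*Proof.* Put
$$T(z)=I-\mu S(z)+(z-z_0)S(z),\qquad g(z)=\det T(z).$$
For $\operatorname{Im}z\ge0$, (b) gives
$$\operatorname{Im}\langle S\xi,T\xi\rangle=\operatorname{Im}\langle S\xi,\xi\rangle-\operatorname{Im}(z-z_0)\|S\xi\|^2\ge\varepsilon\|S\xi\|^2.\tag{2}$$
For such $z$, the equation $T\xi=0$ forces $S\xi=0$, and then $\xi=0$. So $g$ has no zeros in $D$ with $\operatorname{Im}z\ge0$.

Let $G=S(z_0)T(z_0)^{-1}$. By (2), $\operatorname{Im}\langle G\eta,\eta\rangle\ge\varepsilon\|G\eta\|^2$ for all $\eta\in V$. In particular $\|G\|\le1/\varepsilon$. By (c), $T(z_0)(\mu u+\eta_0)=\eta_0$, so $G\eta_0=u$. Summing over an orthonormal basis, we get
$$\operatorname{Im}\operatorname{tr}G\ge\varepsilon\|G\|_{\rm HS}^2\ge\frac1{4\varepsilon}.\tag{3}$$

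The matrices $T$ and $I-\mu S$ agree at $z_0$, and their derivatives there differ by $S(z_0)$. Hence
$$\operatorname{tr}G=\frac{g'}g(z_0)-\frac{d'}d(z_0).\tag{4}$$

By (a), $|g|$ and $|d|$ are at most $(2+\mu)^N$ on $D$. Since $T(z_0)^{-1}=I+\mu G$, we also have $|g(z_0)|=|d(z_0)|\ge(1+\mu/\varepsilon)^{-N}$. If $d$ had no zero in $D$, Lemma 3 would apply to both $g(z)$ and $d(2z_0-z)$. Then (4) would give
$$\operatorname{Im}\operatorname{tr}G\le\frac{4M}\delta=\frac4{17\varepsilon},$$
contradicting (3). ∎

## 3. The radiation condition

Let $H_s=H^{(1)}_s$ be the Hankel function. We use three classical facts [DLMF, §§10.6, 10.17 and (10.9.30)].

* $(k^sH_s(k))'=k^sH_{s-1}(k)$.
* $H_s^{(1,2)}(k)\sim(2/\pi k)^{1/2}e^{\pm i(k-s\pi/2-\pi/4)}$ as $k\to\infty$ with $\operatorname{Re}k>0$. This is uniform for bounded $s$ and may be differentiated in $k$.
* For $k>0$, Nicholson's formula reads $|H_s(k)|^2=\frac8{\pi^2}\int_0^\infty K_0(2k\sinh t)\cosh(2st)\,dt$. Thus $|H_s(k)|$ is positive and increasing in $s\ge0$.

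Define
$$\Lambda_\nu(\zeta)=\frac{kH_\nu'(k)}{H_\nu(k)}=-\nu+\frac{kH_{\nu-1}(k)}{H_\nu(k)},\qquad k=\sqrt\zeta .$$

**Lemma 5.** *Given $\lambda_0>0$, there are $\rho\in(0,\lambda_0/2]$ and $C$ such that, for all $\nu\ge0$, $\lambda\ge\lambda_0$ and $|\zeta-\lambda|\le\rho$:*

*(i) $H_\nu(\sqrt\zeta)\ne0$ and $|\Lambda_\nu(\zeta)+\nu|\le C\sqrt\lambda$;*

*(ii) $\operatorname{Im}\Lambda_\nu(\zeta)>0$ if $\operatorname{Im}\zeta\ge0$.*

*Proof.* (i) Put $\kappa=\sqrt\lambda$ and $y_s(\zeta)=(k/\kappa)^sH_s(k)$, so that $y_s'=y_{s-1}/(2\kappa)$. There is $C_0\ge1$, depending only on $\lambda_0$, such that
$$|y_s(\zeta)|\le C_0|H_0(\kappa)|\qquad(-1\le s\le0,\ \ |\zeta-\lambda|\le\lambda_0/2).$$
This follows from the asymptotics when $\lambda$ is large, and from compactness otherwise.

Take $\rho=\min\{\lambda_0/2,\sqrt{\lambda_0}/(2C_0)\}$. Let $Y$ be the maximum of $|y_s(\zeta)|$ over $-1\le s\le\nu$ and $|\zeta-\lambda|\le\rho$. Integrating $y_s'$ from $\lambda$ to $\zeta$ gives
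$$|y_s(\zeta)-H_s(\kappa)|\le \frac{Y}{4C_0}\qquad(0\le s\le\nu).\tag{5}$$
These two bounds and the monotonicity of $|H_s(\kappa)|$ give $Y\le C_0|H_\nu(\kappa)|+Y/4$. So $|H_\nu(\kappa)|\ge Y/(2C_0)$, and (5) yields $|y_\nu(\zeta)|\ge Y/(4C_0)>0$. Therefore
$$|\Lambda_\nu(\zeta)+\nu|=\frac{|\zeta|}\kappa\,\Big|\frac{y_{\nu-1}(\zeta)}{y_\nu(\zeta)}\Big|\le6C_0\kappa .$$

(ii) Let $y(r)=H_\nu(kr)$. Bessel's equation gives $(\operatorname{Im}ry'\bar y)'=-r|y|^2\operatorname{Im}\zeta$, so
$$|y(1)|^2\operatorname{Im}\Lambda_\nu(\zeta)=\operatorname{Im}\big(ry'(r)\overline{y(r)}\big)+\operatorname{Im}\zeta\int_1^r|y(t)|^2\,t\,dt .$$
As $r\to\infty$, the first term on the right tends to $2/\pi$ if $\zeta$ is real, and to $0$ if $\operatorname{Im}\zeta>0$. In both cases the right side has a positive limit. ∎

## 4. Proof of Theorem 2

Norms and inner products are those of $L^2(B)$. Constants do not depend on $h$, $E$, $\varepsilon$ or $u$.

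**Step 1: a form on the disc.** Apply Lemma 5 with $\lambda_0=c_0R_0^2$ and $\lambda=R_0^2E/h^2$. Let
$$\Omega=\{z:|z-E|<\rho h^2/R_0^2\}.$$
Then $|z|\le2$ on $\Omega$. After decreasing $\rho$, also $|\arg z|<2\theta$ on $\Omega$. For $m\in\mathbb Z$ put
$$\nu_m=|m-\alpha/h|,\qquad\ell_m(z)=\Lambda_{\nu_m}(R_0^2z/h^2),\qquad w_m(r)=\frac1{\sqrt{2\pi}}\int_0^{2\pi}w(r,\varphi)e^{-im\varphi}\,d\varphi .$$
For $z\in\Omega$ and $w,v\in H^1(B)$ define
$$q_z(w,v)=\langle(-ih\nabla-\mathbf A)w,(-ih\nabla-\mathbf A)v\rangle-z\langle w,v\rangle-h^2\sum_m\ell_m(z)\,w_m(R_0)\overline{v_m(R_0)} .$$

By Lemma 5(i), $\ell_m(z)=-\nu_m+O(1/h)$, uniformly in $m$ and $z$. By the trace theorem, $q_z$ is therefore a holomorphic family of bounded forms on $H^1(B)$. Since $\mathbf A$ is bounded and $\|w\|^2_{L^2(\partial B)}\le C\|w\|\,\|w\|_{H^1}$, there is a constant $\mu>1$ such that
$$\begin{aligned}\operatorname{Re}q_z(w,w)&\ge\tfrac12\|h\nabla w\|^2-C\|w\|^2-Ch\|w\|_{L^2(\partial B)}^2\\&\ge\tfrac14\|h\nabla w\|^2-(\mu-1)\|w\|^2.\end{aligned}\tag{6}$$
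Moreover,
$$-\operatorname{Im}q_z(w,w)=\operatorname{Im}z\,\|w\|^2+h^2\sum_m\operatorname{Im}\ell_m(z)\,|w_m(R_0)|^2.\tag{7}$$
By Lemma 5(ii), every $\operatorname{Im}\ell_m(z)$ is positive when $\operatorname{Im}z\ge0$.

**Step 2: the matrix.** Let $V\subset L^2(B)$ be spanned by $u$, $Pu$, and the Neumann eigenfunctions of $-h^2\Delta$ on $B$ with eigenvalue at most $8\mu$. By Weyl's bound, $N=\dim V\le Ch^{-2}$. Let $\Pi$ be the orthogonal projection onto $V$. Expanding in Neumann eigenfunctions gives $\mu\|(I-\Pi)w\|^2\le\frac18\|h\nabla w\|^2$. Hence, by (6),
$$\operatorname{Re}q_z(w,w)+\mu\|\Pi w\|^2\ge\tfrac18\|h\nabla w\|^2+\|w\|^2.\tag{8}$$
By the Lax–Milgram lemma, for each $\xi\in V$ there is a unique $w\in H^1(B)$ such that
$$q_z(w,v)+\mu\langle\Pi w,v\rangle=\langle\xi,v\rangle\qquad\text{for all }v\in H^1(B).\tag{9}$$
It depends holomorphically on $z\in\Omega$. Define $S(z)\xi=\Pi w$.

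We check the hypotheses of Lemma 4.

* (a) Take $v=w$ in (9). The real part and (8) give $\|w\|\le\|\xi\|$.
* (b) The imaginary part gives $\operatorname{Im}\langle S(z)\xi,\xi\rangle=-\operatorname{Im}q_z(w,w)$. Now use (7).
* (c) Put $\eta_0=(P-z_0)u\in V$, so $\|\eta_0\|\le2\varepsilon$. Since $u$ vanishes near $\partial B$, the function $w=u$ solves (9) with $z=z_0$ and $\xi=\mu u+\eta_0$.

The radius in Lemma 4 satisfies
$$\delta\le Ch^{-2}\varepsilon\log(1/\varepsilon)=O(h^3\log(1/h)).$$
So $\delta\le1$ and $D\subset\Omega$ for small $h$. We obtain a point $z\in\Omega$ at which $I-\mu S(z)$ is singular, with
$$|z-E|\le\delta+\varepsilon\le Ch^{-2}\varepsilon\log(1/\varepsilon).$$

**Step 3: $\operatorname{Im}z<0$.** Choose $\xi\neq0$ with $\xi=\mu S(z)\xi$. The solution $w$ of (9) is nonzero, and $q_z(w,v)=0$ for all $v\in H^1(B)$.

Suppose that $\operatorname{Im}z\ge0$. By (7), $w$ vanishes on $\partial B$. Its extension by zero is then an $H^1$ weak solution of $Pw=zw$ on $\mathbb R^2$, so it lies in the domain $H^2(\mathbb R^2)$. It has compact support, so $w=0$ by unique continuation (Lemma 6 below). This is a contradiction.

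**Step 4: $z$ is a resonance.** We know that $-2\theta<\arg z<0$. Suppose that $P_\theta-z$ is invertible. Given $\eta\in V$, extended by zero, let $w=(P_\theta-z)^{-1}\eta$.

By (1), for $r>R_0$ each $w_m(r)$ is a linear combination of $H^{(1)}_{\nu_m}(\sqrt z f(r)/h)$ and $H^{(2)}_{\nu_m}(\sqrt z f(r)/h)$. Since $0<\arg(\sqrt z\,e^{i\theta})<\pi/2$, the first decays exponentially and the second grows exponentially. As $w\in L^2$, only the first occurs. Hence
$$R_0w_m'(R_0)=\ell_m(z)\,w_m(R_0).$$
Since $\mathbf A$ is tangent to $\partial B$, Green's formula gives $q_z(w,v)=\langle\eta,v\rangle$ for all $v\in H^1(B)$.

Thus $w|_B$ solves (9) with $\xi=\eta+\mu\Pi w$, and so $(I-\mu S(z))\xi=\eta$. This shows that the singular matrix $I-\mu S(z)$ is onto, which is impossible. So $z$ is in the spectrum of $P_\theta$. ∎

## 5. Proof of Theorem 1

Let $U=\{|x-p|<r_0\}$ be the given disc. It lies in $B$, because $\operatorname{curl}\mathbf A=0$ outside $\overline B$. On $U$ we have
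$$\mathbf A=\tfrac12\big(-(x_2-p_2),\,x_1-p_1\big)+\nabla\phi$$
for a real function $\phi\in H^2(U)\cap W^{1,\infty}(U)$. With $L_n$ the Laguerre polynomial, let
$$\psi(x)=(2\pi h)^{-1/2}L_n\big(|x-p|^2/2h\big)\,e^{-|x-p|^2/4h}.$$
This is the normalized radial eigenfunction of the Landau Hamiltonian centred at $p$, with eigenvalue $E=(2n+1)h$.

Choose a smooth cutoff $0\le\chi\le1$, radial about $p$, with $\chi=1$ for $|x-p|\le r_0-2h$, with $\chi=0$ for $|x-p|\ge r_0-h$, and with $|h\nabla\chi|+|h^2\Delta\chi|\le C$. Then $\|\chi\psi\|\to1$ as $h\to0$, and
$$(P-E)(e^{i\phi/h}\chi\psi)=-e^{i\phi/h}\big(h^2\psi\,\Delta\chi+2h^2\nabla\chi\cdot\nabla\psi\big).$$
The right side is supported in an annulus of area $O(h)$, on which
$$|\psi|+|h\nabla\psi|\le C_nh^{-n-1/2}e^{-r_0^2/4h}.$$
So for small $h$, Theorem 2 applies to $u=e^{i\phi/h}\chi\psi/\|\chi\psi\|$ with $\varepsilon=C_n'h^{-n}e^{-r_0^2/4h}$. Since $\log(1/\varepsilon)=O(1/h)$, Theorem 1 follows. ∎

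**Remark.** Theorems 1.2–1.5 of [EK] treat isolated zeros of the field, magnetic wells, magnetic steps and zero-field islands. Each starts from a quasimode supported in $B$, with energy in $[c_0h^2,1]$ and error $O(e^{-c/h^\sigma})$ for some $\sigma\in(0,1]$. We do not repeat those constructions. Theorem 2 applies to all of them, so it replaces the Tang–Zworski theorem and the three appendices of [EK] in these cases too.

## Appendix: unique continuation

Step 3 uses the following standard fact, with $W=C_h(1+|\operatorname{div}\mathbf A|)$. We include the usual Carleman argument because $\operatorname{div}\mathbf A$ is only in $L^2$.

**Lemma 6.** *Let $w\in H^2(\mathbb R^2)$ have compact support. If $|\Delta w|\le C|\nabla w|+W|w|$ with $W\in L^2_{\rm loc}$, then $w=0$.*

*Proof.* Translate so that $0\notin\operatorname{supp}w$. For $\tau\ge1$ put $\Phi=\tau|x|^2/2$, $v=e^\Phi w$ and $X=\|e^\Phi\Delta w\|$, with norms in $L^2(\mathbb R^2)$. Since $\Delta\Phi=2\tau$, integration by parts gives
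$$\|e^\Phi(\partial_1\pm i\partial_2)g\|^2\ge2\tau\|e^\Phi g\|^2$$
for compactly supported $g\in H^1$. Take $g=(\partial_1\mp i\partial_2)w$ and average over the two signs:
$$\frac{X^2}{2\tau}\ge\|e^\Phi\nabla w\|^2=\|\nabla v\|^2+\tau^2\||x|v\|^2+2\tau\|v\|^2 .$$
Hence $\|v\|\le C\tau^{-3/2}X$. From
$$\Delta v=e^\Phi\Delta w+2\tau x\cdot e^\Phi\nabla w+(\tau^2|x|^2+2\tau)v$$
we get $\|\Delta v\|\le C\tau^{1/2}X$. The Sobolev inequality $\|v\|_\infty^2\le C\|v\|\,\|\Delta v\|$ then gives $\|v\|_\infty\le C\tau^{-1/2}X$. By the hypothesis,
$$X\le C\|e^\Phi\nabla w\|+C\|v\|_\infty\le C\tau^{-1/2}X .$$
For large $\tau$ this forces $X=0$, and so $w=0$. ∎
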